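\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\hess}{Hess}

\begin{document}

\title[A Wronskian for semi-stable solutions]{A Wronskian proof of the uniqueness of the critical point for semi-stable solutions in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Regibus, Grossi and Mukherjee that a positive semi-stable solution of $-\Delta u=f(u)$, $f(0)\ge0$, vanishing on the boundary of a smooth bounded convex planar domain, has a single critical point, which is a nondegenerate maximum. The proof shows that the Wronskian of $u_x$, $u_y$ and a suitable positive solution of the linearized equation has no zeros. Flat parts of the boundary need no separate treatment, and the set where the curvature vanishes can be arbitrary.
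\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{s1}

Let $\Om\subset\R^2$ be a smooth bounded domain and let $f\in\mathcal C^{1,\alpha}_{\rm loc}([0,\infty))$ for some $\alpha\in(0,1)$. This note concerns the critical points of classical solutions of
\begin{equation}\label{pb}
\begin{cases}
-\Delta u=f(u)&\text{in }\Om,\\
u>0&\text{in }\Om,\\
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}

For the torsion function and the first eigenfunction of a convex domain, the classical approach is through concavity properties; see Makar-Limanov~\cite{ml}, Brascamp and Lieb~\cite{bl}, and Acker, Payne and Philippin~\cite{app}. For general $f$, the moving plane method of Gidas, Ni and Nirenberg~\cite{gnn} gives a single critical point if the domain is also symmetric about two orthogonal axes. Cabr\'e and Chanillo replaced symmetry by a condition on the solution. One calls $u$ \emph{semi-stable} if
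\[
Q(v):=\int_\Om|\nabla v|^2-f'(u)v^2\ge0\qquad\text{for all }v\in H^1_0(\Om).
\]

\begin{theorem*}[Cabr\'e, Chanillo~\cite{cc}]
If $\Om$ is convex, $\partial\Om$ has positive curvature and $f\ge0$, then a semi-stable solution of~\eqref{pb} has exactly one critical point, and this point is nondegenerate.
\end{theorem*}

De Regibus, Grossi and Mukherjee~\cite[Theorem 1.2]{dgm} reached the same conclusion when $f(0)\ge0$ and the curvature is allowed to vanish at isolated points and along segments. We prove their theorem in the following form, which places no restriction on the zero set of the curvature.

\begin{theorem}\label{main}
Let $\Om\subset\R^2$ be a smooth bounded convex domain, let $f(0)\ge0$, and let $u$ be a semi-stable solution of~\eqref{pb}. Then $u$ has exactly one critical point in $\overline\Om$. It is the maximum point of $u$, and the Hessian of $u$ is negative definite there.
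\end{theorem}

The result cannot be deduced from convexity of the superlevel sets, which fails for some stable solutions by an example of Zhang~\cite{z}. On the other hand, Gladiali and Grossi~\cite{gg} found nearly convex domains whose torsion function has arbitrarily many critical points.

The proof in~\cite{dgm} computes the degree of the vector field
\begin{equation}\label{T}
T=(u_{yy}u_x-u_{xy}u_y,\;u_{xx}u_y-u_{xy}u_x).
\end{equation}
This field can vanish at boundary points of zero curvature. Such points are removed from the domain, and controlling the degree then takes a boundary Morse lemma, a study of third derivatives of $u$, and separate arguments for points and for segments. Grossi and Provenzano~\cite{gp} gave a short proof, based on a $P$-function whose gradient in the plane is $-T$, but it assumes positive curvature.

Our argument adds to $u_x$ and $u_y$ a third solution $\phi$ of the linearized equation, positive in $\Om$ and \emph{proportional to $|\nabla u|$ on $\partial\Om$}. With this choice, the sign of a linear combination of the three functions at a boundary point is the sign of an affine function of the normal. By convexity it is positive on one arc and negative on one arc, and therefore it cannot vanish together with its gradient inside $\Om$. In other words, the Wronskian
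\begin{equation}\label{W}
W=\det\begin{pmatrix}
\phi&u_x&u_y\\
\phi_x&u_{xx}&u_{xy}\\
\phi_y&u_{xy}&u_{yy}
\end{pmatrix}
\end{equation}
has no zeros in $\Om$. At critical points $W=\phi\det\hess u$, so they all have the same index, and there can be only one. No derivative of $u$ of order higher than one is examined on the boundary.

The ingredients have the following origins. The nodal argument of Proposition~\ref{nodal} is classical, and it is applied to the directional derivatives of $u$ in~\cite{cc,dgm}. Applying it to all linear combinations in order to show that a Jacobian does not vanish is Kneser's idea~\cite{k} in the Rad\'o--Kneser--Choquet theorem. It was carried over to equations in divergence form by Alessandrini and Magnanini~\cite{am} and Alessandrini and Nesi~\cite{an}. In fact $W/\phi^3$ is the Jacobian of $\nabla u/\phi$, whose components solve $\operatorname{div}(\phi^2\nabla v)=0$; such quotients are familiar from the work of Berestycki, Caffarelli and Nirenberg~\cite{bcn}. What this note contributes is the choice of the boundary values of $\phi$, which makes Kneser's idea applicable to~\eqref{pb}. None of the results of these papers is used in the proof.

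Section~\ref{s2} contains the construction of $\phi$ and the nodal argument. Theorem~\ref{main} is proved in Section~\ref{s3}.

\section{Preliminary results}\label{s2}

From now on $\Om$, $f$ and $u$ are as in Theorem~\ref{main}. We write $\nu$ for the outer unit normal and $L=-\Delta-f'(u)$. The empty set is regarded as connected.

We use standard linear elliptic theory, as in~\cite[Chapters 3, 6 and 8]{gt}. In particular $u\in\mathcal C^{3,\alpha}(\overline\Om)$, and differentiating the equation gives $Lu_x=Lu_y=0$. The first Dirichlet eigenvalue $\lambda_1$ of $L$ is the minimum of $Q(v)/\int_\Om v^2$ over $H^1_0(\Om)\setminus\{0\}$, so $\lambda_1\ge0$. The minimizers are the nonzero multiples of one eigenfunction, which belongs to $\mathcal C^2(\overline\Om)$ and is positive in $\Om$. We also need the following local fact.

\begin{theorem*}[Hartman, Wintner~\cite{hw}]
Let $w\not\equiv0$ be a $\mathcal C^2$ solution of $\Delta w+Vw=0$ in a planar domain, with $V$ continuous. If $w(p)=0$ and $\nabla w(p)=0$, then there are an integer $k\ge2$ and constants $c>0$, $\theta_0\in\R$ such that, in polar coordinates centered at $p$,
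\begin{equation}\label{hw}
w=c\,r^k\cos\big(k(\theta-\theta_0)\big)+o(r^k)\qquad\text{as }r\to0.
\end{equation}
\end{theorem*}

The first lemma records what is needed about the boundary.

\begin{lemma}\label{boundary}
On $\partial\Om$ one has $\nabla u=-|\nabla u|\,\nu\ne0$. The map $\nu:\partial\Om\to\mathbb S^1$ is onto, and $\nu^{-1}(J)$ is connected for every connected set $J\subset\mathbb S^1$.
\end{lemma}

\begin{proof}
Let $K=\max_{[0,\max u]}|f'|$. Then $-\Delta u+Ku\ge f(0)\ge0$, so $u_\nu<0$ by Hopf's lemma. The tangential derivative of $u$ is zero, and the first claim follows.

Let $q:\R\to\partial\Om$ be a periodic counterclockwise parametrization. By convexity, $\nu(q(s))=e^{i\vartheta(s)}$ with $\vartheta$ continuous, nondecreasing, and gaining $2\pi$ over each period. Hence $\nu$ is onto. If $J=\{e^{i\theta}:\theta\in I\}$ with $I$ an interval, then $\nu^{-1}(J)$ is the image under $q$ of the interval $\vartheta^{-1}(I)$.
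\end{proof}

\begin{lemma}\label{third}
There are $t\in\{0,1\}$ and $\phi\in\mathcal C^2(\overline\Om)$ such that
\[
L\phi=0\ \text{ and }\ \phi>0\ \text{ in }\Om,\qquad \phi=t|\nabla u|\ \text{ on }\partial\Om.
\]
\end{lemma}

\begin{proof}
If $\lambda_1=0$, take $t=0$ and let $\phi$ be a positive first eigenfunction. If $\lambda_1>0$, take $t=1$. By the Fredholm alternative, $L\phi=0$ has a solution $\phi\in\mathcal C^2(\overline\Om)$ with boundary values $|\nabla u|=-u_\nu\in\mathcal C^{2,\alpha}(\partial\Om)$. Its negative part $\phi^-$ lies in $H^1_0(\Om)$, and testing the equation with it gives $Q(\phi^-)=0$. Thus $\phi^-=0$, and $\phi>0$ by the strong maximum principle.
\end{proof}

\begin{proposition}\label{nodal}
Let $w\in\mathcal C^2(\Om)\cap\mathcal C^1(\overline\Om)$, $w\not\equiv0$, solve $Lw=0$, and put
\[
A^\pm=\{q\in\overline\Om:\pm w(q)>0\}.
\]
If $A^+\cap\partial\Om$ and $A^-\cap\partial\Om$ are connected, then $w$ and $\nabla w$ have no common zero in $\Om$.
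\end{proposition}

\begin{proof}
Suppose that $w(p)=0$ and $\nabla w(p)=0$ for some $p\in\Om$.

\smallskip
\emph{Step 1: $A^+$ and $A^-$ are connected.}
Assume that a component $D$ of $A^+$ does not meet $\partial\Om$. Then $D$ is an open subset of $\Om$ and $w=0$ on $\partial D$. The function $v=w\chi_D$ is Lipschitz and vanishes on $\partial\Om$, so $v\in H^1_0(\Om)\setminus\{0\}$. Testing $Lw=0$ with $v$ gives $Q(v)=0$. Since $\lambda_1\ge0$, it follows that $v$ is a first eigenfunction, which is impossible because $v(p)=0$. Hence every component of $A^+$ meets the connected set $A^+\cap\partial\Om$, and $A^+$ is connected. The same argument applies to $-w$.

\smallskip
\emph{Step 2: a polygon in $A^+\cup\{p\}$ separates $A^-$.}
For $j=0,1,2,3$ let
\[
S_j=\{\theta=\theta_0+j\pi/k,\ 0<r\le\rho\},
\]
in the notation of~\eqref{hw}. Since $k\ge2$, these are four disjoint segments issuing from $p$ in cyclic order. For $\rho$ small, $S_0,S_2\subset A^+$ and $S_1,S_3\subset A^-$.

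The set $A^+$ is connected and relatively open in the convex set $\overline\Om$. It therefore contains a simple polygonal arc from $S_0$ to $S_2$, which we shorten so that it meets these two segments only at its ends. Joining both ends to $p$ along $S_0$ and $S_2$ gives a simple closed polygon $\gamma\subset A^+\cup\{p\}$. This polygon cuts a small disc centered at $p$ into two sectors, one inside $\gamma$ and one outside. One sector meets $S_1$ and the other meets $S_3$. So $A^-$ has points on both sides of $\gamma$ and does not meet $\gamma$, contrary to Step~1.
\end{proof}

\section{Proof of the main theorem}\label{s3}

Take $t$ and $\phi$ from Lemma~\ref{third} and define $W$ by~\eqref{W}.

\begin{proposition}\label{wronskian}
The function $W$ has no zeros in $\Om$.
\end{proposition}

\begin{proof}
If $W(p)=0$, the columns in~\eqref{W} are linearly dependent at $p$. Thus there is $(b,a)\in\R\times\R^2$, $(b,a)\neq0$, such that
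\[
w=b\phi+a\cdot\nabla u
\]
satisfies $w(p)=0$ and $\nabla w(p)=0$. Here $a\ne0$, because $\phi(p)>0$. We have $Lw=0$ in $\Om$ and, by Lemmas~\ref{boundary} and~\ref{third},
\[
w=|\nabla u|\,(bt-a\cdot\nu)\qquad\text{on }\partial\Om.
\]
Since $|\nabla u|>0$ on $\partial\Om$ and $\nu$ is onto, $w\not\equiv0$. Moreover, the subsets of $\partial\Om$ where $w>0$ and where $w<0$ are the preimages under $\nu$ of
\[
\{e\in\mathbb S^1:a\cdot e<bt\}\qquad\text{and}\qquad\{e\in\mathbb S^1:a\cdot e>bt\}.
\]
The intersection of a circle with a half-plane is connected, so both preimages are connected by Lemma~\ref{boundary}. This contradicts Proposition~\ref{nodal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{wronskian}, the continuous function $W$ has a constant sign $\sigma\in\{-1,1\}$ in $\Om$. There are no critical points on $\partial\Om$, and at an interior one~\eqref{W} reduces to
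\[
W=\phi\det\hess u.
\]
Hence all critical points are nondegenerate, their number $N$ is finite, and $\det(-\hess u)=\det\hess u$ has sign $\sigma$ at each of them.

Fix $q_0\in\Om$. On $\partial\Om$, both $-\nabla u(q)$ and $q-q_0$ have positive scalar product with $\nu(q)$, so the linear homotopy between these two fields has no zeros there. The Brouwer degree then gives
\[
\sigma N=\deg(-\nabla u,\Om,0)=\deg(\mathrm{Id}-q_0,\Om,0)=1.
\]
Therefore $N=1$ and $\sigma=1$. The maximum of $u$ is attained in $\Om$, so it is attained at this critical point. The Hessian there is negative semidefinite and invertible, hence negative definite.
\end{proof}

\begin{remark}
The proof also shows that $W>0$ throughout $\Om$. In terms of the field~\eqref{T}, this is the pointwise inequality
\[
\phi\det\hess u>T\cdot\nabla\phi\qquad\text{in }\Om.
\]
When $u$ is the first eigenfunction of the Laplacian we may take $\phi=u$, and then $W=u^3\det\hess(\log u)$. So $\hess(\log u)$ is invertible in $\Om$. Being negative definite at the maximum point, it is negative definite everywhere. This recovers the known strict log-concavity of the first eigenfunction of a smooth convex planar domain.
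\end{remark}

\end{document}
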